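# In large degree, $\ell_1^d$ has the largest polarization constant of all $d$-dimensional complex spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathbf c(k,X)$ be the least $C$ such that $\|\check P\|\le C\|P\|$ for all $k$-homogeneous polynomials $P$ on a Banach space $X$. Dimant, Galicer and Rodríguez proved that $\mathbf c(k,X)^{1/k}\to1$ when $X$ is complex and finite dimensional. We find the optimal bound in large degree. There is an absolute constant $m_0$ such that
$$\mathbf c(k,X)\le \mathbf c(k,\ell_1^d)$$
whenever $X$ is complex of dimension $d$ and $k\ge m_0d$, with equality only if $X$ is isometric to $\ell_1^d$. We also give an explicit bound of the optimal order $k^{(d-1)/2}$, valid for all $k\ge d$.

## 1. Introduction

All spaces are complex unless stated otherwise. A continuous $k$-homogeneous polynomial $P$ on a Banach space $X$ is the restriction to the diagonal of a unique symmetric $k$-linear form $\check P$. Give both their supremum norms over the unit ball $B_X$. The *$k$-polarization constant* of $X$ is
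$$\mathbf c(k,X)=\sup\{\|\check P\|:\|P\|\le1\}.$$
It equals $1$ for Hilbert spaces and never exceeds $k^k/k!$.

Put $\gamma(x)=\Gamma(x+1)e^xx^{-x}$, with $\gamma(0)=1$, and
$$M(k,d)=\max\{\gamma(k_1)\cdots\gamma(k_d):k_i\in\mathbb N_0,\ k_1+\dots+k_d=k\}.$$
By an inequality of Harris [9], $|\check P(x_1,\dots,x_k)|\le M(k,d)\|P\|/\gamma(k)$ if the vectors $x_j\in B_X$ take at most $d$ distinct values; see also [7]. Sarantopoulos [12, Proposition 4] showed that this constant is $\mathbf c(k,\ell_1^d)$. Thus
$$\mathbf c(k,\ell_1^d)=\frac{M(k,d)}{\gamma(k)}\sim\frac{(2\pi k)^{(d-1)/2}}{d^{d/2}}\qquad(k\to\infty).$$

Dimant, Galicer and Rodríguez [8, Theorem 1.1] deduced that $\mathbf c(k,X)^{1/k}\to1$ for every finite dimensional $X$. They use the estimate $\mathbf c(k,X)\le(1+\varepsilon)^k\mathbf c(k,\ell_1^N)$, where $N$ is the size of a net of the sphere. Since $N$ grows as $\varepsilon\to0$, this gives no polynomial bound in $k$. Our main result says that for large $k$ one may take $\varepsilon=0$ and $N=\dim X$.

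**Theorem 1.1.** *There is an absolute constant $m_0$ with the following property. If $X$ is a $d$-dimensional complex Banach space and $k\ge m_0d$, then*
$$\mathbf c(k,X)\le\mathbf c(k,\ell_1^d).$$
*Equality holds if and only if $X$ is isometric to $\ell_1^d$.*

The inequality also holds for $k\le d$, where its right side is $k^k/k!$. We have not decided whether it holds for $d<k<m_0d$, and we do not compute $m_0$. The following explicit estimate covers that range.

**Theorem 1.2.** *If $X$ is a $d$-dimensional complex Banach space and $k\ge d$, then*
$$\mathbf c(k,X)\le\frac{\big(2\gamma(\frac k{2d})\big)^d}{\gamma(k)}\le\min\Big\{2^d\,\mathbf c(k,\ell_1^d),\ \frac{(18k/d)^{d/2}}{\sqrt{2\pi k}}\Big\}.$$

Two recent results are related. Over the reals the growth can be exponential, and Muñoz-Fernández and Rodríguez-Vidanes [11] proved that $\ell_1^d$ has the largest exponential rate in dimension $d$. The number $e^{-k}M(k,d)$ is the constant in Lavi's sharp bound for permanents of $k\times k$ stochastic matrices of rank at most $d$; see [10]. Neither result is used here.

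In Section 2 we bound $\check P$ by an integral and prove Theorem 1.2. In Section 3 we adapt the integral to the vectors $x_j$, at the cost of some error terms. In Section 4 we absorb these errors into the deficit of the Brascamp–Lieb inequality, prove Theorem 1.1, and give two consequences.

## 2. Finite dimensional spaces

With $g(t)=te^{1-t}$ we have
$$\gamma(x)=x\int_0^\infty g(t)^x\,dt,\qquad (\log\gamma)''(x)=-\sum_{n\ge1}\frac1{(x+n-1)(x+n)^2}.$$
So $\log\gamma$ is strictly concave and increasing, and
$$-x^{-2}\le(\log\gamma)''(x)\le-\tfrac14x^{-2}\qquad(x\ge1).\tag{1}$$
Let $k\ge d$ and $m=\lfloor k/d\rfloor$. By concavity, $M(k,d)$ is attained when every $k_i$ is $m$ or $m+1$, and it is strictly increasing in $d$ for $d\le k$.

Fix nonzero vectors $x_1,\dots,x_k\in B_X$ that span $X$. Identify $X$ with $\mathbb C^d$ so that $\sum_jx_jx_j^*=I$. We write $\|\cdot\|$ for the norm of $X$ and $|\cdot|$ for the Euclidean norm. The inner product is linear in its first variable. Set
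$$p_j=|x_j|^2,\qquad m_j=1/p_j\ge1,\qquad e_j=x_j/|x_j|.$$
Then $\sum p_je_je_j^*=I$ and $\sum p_j=d$. For $\xi\in\mathbb C^d$ write $\xi_j=\langle\xi,x_j\rangle$ and $t_j=|\xi_j|$.

The geometric Brascamp–Lieb inequality ([1], [2]; see also [3]), applied to the real planes $\mathbb Ce_j$, states that for measurable $f_j\ge0$
$$\int_{\mathbb C^d}\prod_jf_j(\langle y,e_j\rangle)^{p_j}\,dy\le\prod_j\Big(\int_{\mathbb C}f_j\Big)^{p_j}.\tag{2}$$

The next lemma rests on a weighted Cauchy–Fantappiè formula, of the kind studied in [4]. We give a direct proof.

**Lemma 2.1.** *Let $h$ be a smooth convex function on $\mathbb C^d$ whose derivatives have polynomial growth, and let $v=\nabla h$. Suppose that $\langle v(\xi),\xi\rangle$ is real and at least $|\xi|-b$, for some constant $b$. Define $H(\xi)\ge0$ by $\langle Hu,u\rangle=\Delta_\lambda h(\xi+\lambda u)|_{\lambda=0}$. Then*
$$\gamma(k)\,|\check P(x_1,\dots,x_k)|\le \mathcal I(h)\|P\|,\qquad \mathcal I(h)=\frac1{(2\pi)^d}\int_{\mathbb C^d}t_1\cdots t_k\,e^{\|v\|-\langle v,\xi\rangle}\det H\,d\xi.$$

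*Proof.* Denote coordinates by superscripts. Let $v_s=(1-s)v+s\xi$ and $J_s=(\partial v_s^a/\partial\xi^b)_{a,b}$, so that $J_0=H/2$ and $J_1=I$. The function
$$\Psi(w,\xi)=P(w)e^{-\langle w,\xi\rangle}\prod_j\langle x_j,\xi\rangle$$
is holomorphic in $w$ and antiholomorphic in $\xi$. The cofactor identity $\sum_b\partial_{\xi^b}(\operatorname{cof}J_s)_{ab}=0$ therefore gives
$$\partial_s\big[\Psi(v_s,\xi)\det J_s\big]=\sum_{a,b}\partial_{\xi^b}\big[\Psi(v_s,\xi)\,(\operatorname{cof}J_s)_{ab}\,\partial_sv_s^a\big].$$
All terms decay exponentially, uniformly for $s\in[0,1]$. Hence $\pi^{-d}\int\Psi(v_s,\xi)\det J_s\,d\xi$ does not depend on $s$. At $s=1$, Gaussian integration by parts shows that it equals $k!\,\check P(x_1,\dots,x_k)$. At $s=0$ we use $|P(v)|\le\|P\|(k/e)^ke^{\|v\|}$. ∎

*Proof of Theorem 1.2.* Spanning tuples of nonzero vectors are dense in $B_X^k$, so it suffices to consider those. Take $h=|\xi|^2/2$. Then $H=2I$ and $v=\xi=\sum\xi_jx_j$. Hence $\|v\|\le\sum(1+t_j^2)/2$ and $\langle v,\xi\rangle=\sum t_j^2$. By (2) and concavity,
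$$\mathcal I(h)\le\pi^{-d}\int\prod_jg(t_j^2)^{1/2}\,d\xi\le\prod_j\big(2\gamma(m_j/2)\big)^{p_j}\le\big(2\gamma(\tfrac k{2d})\big)^d.$$
The other bounds follow from $k/(2d)\le m$ and $\sqrt{2\pi x}\le\gamma(x)\le\sqrt{2\pi x}\,e^{1/(12x)}$. ∎

## 3. Clusters of vectors and the determinant

When the $x_j$ are copies of $d$ basis vectors, the function $h=\sum t_j$ gives Harris's constant exactly. In general its determinant is too large for a direct use of (2). We will group nearly parallel vectors and modify $h$ within each group.

From now on $m$ is large, and $C,c$ denote positive absolute constants that may change from line to line. We use an absolute constant $\eta\in(0,1/100)$. It is chosen in Lemma 4.2, whose proof uses no result of this section.

Call $j$ *regular* if $|m_j/m-1|\le\eta$. Put $\rho_{ij}=|\langle e_i,e_j\rangle|^2$, so that $\sum_ip_i\rho_{ij}=1$. Define
$$D_j=\begin{cases}\displaystyle\sum_{i\text{ regular}}p_i\rho_{ij}(1-\rho_{ij})+\sum_{i\text{ irregular}}p_i\rho_{ij},& j\text{ regular},\\[2mm] 1+\log^+(m/m_j),& j\text{ irregular}.\end{cases}$$
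Let $D=\sum_jp_jD_j$, and let $D'$ be the same sum over the irregular indices.

**Lemma 3.1.** *There are disjoint sets of regular indices, called clusters, such that every index outside them has $D_j>10^{-3}$. Each cluster $S$ has a centre $o\in S$ with $D_o\le10^{-3}$, with $D_o\le D_i$ and $\rho_{io}\ge3/4$ for all $i\in S$, and with*
$$\sum_{i\notin S}p_i\rho_{io}\le4D_o,\qquad\sum_{i\in S}p_i(1-\rho_{io})\le2D_o.\tag{3}$$

*Proof.* For a regular $o$ with $D_o\le10^{-3}$, let $S(o)$ consist of the regular $i$ with $\rho_{io}\ge3/4$. Then (3) is immediate.

Let $o'\notin S(o)$ be another such index, and suppose that $S(o')$ meets $S(o)$. The angle $\arccos\sqrt{\rho_{ij}}$ satisfies the triangle inequality, so the angle between $o$ and $o'$ lies in $[\pi/6,\pi/3]$. By (3), the indices $i\in S(o)$ within angle $\pi/12$ of $o$ have total weight $\sum p_i\ge1/2$. Each of them has $\rho_{io'}(1-\rho_{io'})\ge1/16$. Thus $D_{o'}\ge1/32$, a contradiction.

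Now repeatedly choose an uncovered regular index $o$ with least $D_o$ and form the cluster $S(o)$, for as long as $D_o\le10^{-3}$. Each new cluster is disjoint from the earlier ones, so its centre minimizes $D_i$ on it. ∎

Indices outside the clusters are called *free*. For a cluster $S$, write $n=|S|$ and let $\operatorname{av}$ denote the average over $S$. Put
$$\bar p=\operatorname{av}p_j,\qquad A_S=\sum_{j\in S}x_jx_j^*,\qquad W_S=\operatorname{av}(p_j/\bar p-1)^2,\qquad\kappa_S=D_o+W_S+\theta.$$
Here $0<\theta<1/4$ is a parameter that will tend to zero; no constant or threshold depends on it. Note that $\kappa_S\le1/2$. Let $W=\sum_SW_S$. We omit the subscript $S$ when the cluster is clear.

By (3), $|n\bar p-1|\le4D_o$. So $n$ is comparable to $m$, and $p_j$ is comparable to $1/n$ on $S$. Moreover,
$$D_o\le2\sum_{j\in S}p_jD_j,\qquad\sum_S\kappa_S\le2D+W+k\theta.\tag{4}$$
Multiplying the $x_j$ by unimodular scalars, we assume that $\langle e_j,e_o\rangle>0$ on $S$. Then $|e_j-e_o|^2\le2(1-\rho_{jo})$. Together with (3) and $\operatorname{tr}A_S^2\ge\langle A_Se_o,e_o\rangle^2$, this gives
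$$\operatorname{av}|e_j-e_o|^2+\sum_{j\in S}|x_j-\sqrt{\bar p}\,e_o|^2+\operatorname{tr}\big(A_S(I-A_S)\big)\le C\kappa.\tag{5}$$

The next lemma deals with the fact that the $m_j$ need not be integers.

**Lemma 3.2.** *For large $m$,*
$$\sum_jp_j\log\gamma(m_j)\le\log M(k,d)+\frac CmD-c(D'+W).$$

*Proof.* Let $\phi$ be $\log\gamma$ minus the affine function that agrees with it at $m$ and $m+1$. Since $\sum p_j=d$ and $\sum p_jm_j=k$,
$$\sum p_j\log\gamma(m_j)-\log M(k,d)=\sum p_j\phi(m_j).$$
By (1), $\phi^+$ is supported in $[m,m+1]$, vanishes at the integers and is $m^{-2}$-Lipschitz. Also $\phi(x)\le\frac14(\log u-u+1)$, where $u=x/m$ for $1\le x\le m$ and $u=x/(m+1)$ for $x\ge m+1$. Hence $\phi(m_j)\le-cD_j$ for irregular $j$, and $\phi(m_j)\le CD_j/m$ for free regular $j$.

The function $p\mapsto p\phi(1/p)$ has second derivative at most $-1/(4p)$ on $(0,1]$. So, for a cluster,
$$\sum_{j\in S}p_j\phi(m_j)\le n\bar p\,\phi(1/\bar p)-cW_S\le Cm^{-2}|1/\bar p-n|-cW_S\le\frac CmD_o-cW_S.$$
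Summing and using (4) completes the proof. ∎

We now choose $h$. Fix $0<\varepsilon<1/2$. The letter $K$ denotes constants that depend only on $\varepsilon$. For a cluster $S$ and $j\in S$, put
$$\tau=(\operatorname{av}t_i^2)^{1/2},\qquad\tau_j=\big((1-\varepsilon)t_j^2+\varepsilon\tau^2\big)^{1/2},\qquad N=\operatorname{av}\tau_j.$$
Fix a smooth nondecreasing $\psi$ that is $0$ on $[0,1/2]$ and $1$ on $[1,\infty)$, and let $\Theta_r(t)=\int_0^t\psi(u/r)\,du$. Define
$$h=\sum_{S}n\,\Theta_{\sqrt{\varepsilon\kappa}}(N)+\sum_{j\text{ free}}\Theta_{1/2}(t_j).$$

The spread of $\xi$ on a cluster is measured by
$$V=\operatorname{av}(t_j/\tau-1)^2=2-\frac{2\operatorname{av}t_j}{\tau},\qquad Q=\operatorname{av}_{i,j}|\xi_i-\xi_j|^2=2\tau^2-2|\operatorname{av}\xi_j|^2.$$
They satisfy $V\le Q/\tau^2\le2$. We also need the functions
$$\chi(t)=\max(t^2,t^{-2})-1,\qquad\Lambda_S(t)=\log(1+\kappa_S\chi(t)),$$
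$$F(t)=\big(\Theta_{1/2}''(t)+\Theta_{1/2}'(t)/t-1+\log t\big)^+.$$
Note that $F$ is continuous, $F(1)=0$ and $F(t)\le C+\log^+t$. With $Z=[1-\eta,1+\eta]$, the error terms are
$$Y_0=\sum_S\sum_{j\in S}p_j\min(1,Q)\mathbf 1_{t_j\in Z},\qquad Y_1=\sum_S\sum_{j\in S}p_j\min(1,Q/t_j^2)\mathbf 1_{t_j\notin Z},$$
$$Y_2=\sum_S\sum_{j\in S}p_j\Lambda_S(t_j)+\sum_{j\text{ free}}p_jF(t_j).$$

**Proposition 3.3.** *The function $h$ satisfies the hypotheses of Lemma 2.1. If $m$ is large in terms of $\varepsilon$ and all $t_j$ are positive, then*
$$\|v\|-\langle v,\xi\rangle+\log\det H\le\sum_j(1-t_j-p_j\log t_j)+\mathcal E-\mathcal G,$$
*where*
$$\mathcal G=\sum_S\tau V,\qquad\mathcal E=C\varepsilon\Big(\sum_S\kappa_S+Y_0\Big)+K(Y_1+Y_2).$$

*Proof.* **The gradient.** Each $N$ is a seminorm, smooth where $\tau>0$, and $\sqrt\varepsilon\,\tau\le N\le\tau$. So $h$ is smooth and convex, with bounded derivatives.

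For $j\in S$ let $B_j=(1-\varepsilon)x_jx_j^*+\varepsilon A_S/n$. Then $\sum_jB_j=A_S$, $\tau_j^2=\langle B_j\xi,\xi\rangle$ and $\nabla\tau_j=B_j\xi/\tau_j$. Since $\|B_j\xi\|\le(1-\varepsilon)t_j+\varepsilon\operatorname{av}t_i\le\tau_j$, we have $\|\nabla N\|\le1$. Also $\langle\nabla N,\xi\rangle=N$.

Put $r=\sqrt{\varepsilon\kappa}\le1$. The contribution of $S$ to $\|v\|-\langle v,\xi\rangle$ is at most $n\psi(N/r)(1-N)\le n(1-N)$. Likewise a free index contributes at most $1-t_j$. From $\tau_j\ge(1-\varepsilon)t_j+\varepsilon\tau$ we get $N\ge\operatorname{av}t_j+\varepsilon\tau V/2$. Therefore
$$\|v\|-\langle v,\xi\rangle\le\sum_j(1-t_j)-\frac\varepsilon2\sum_Sn\tau V.\tag{6}$$
The same formulas show that $\langle v,\xi\rangle\ge\sum t_j-k\ge|\xi|-k$.

**Reduction to single blocks.** A *block* is a cluster or a free singleton, and $H$ is the sum of the corresponding matrices $H_S$. For a free singleton put $A_{\{j\}}=x_jx_j^*$. Then $H_{\{j\}}=\big(\Theta_{1/2}''(t_j)+\Theta_{1/2}'(t_j)/t_j\big)A_{\{j\}}$. For a cluster,
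$$H_S=\psi(N/r)\sum_{j\in S}\frac{B_j+R_j}{\tau_j}+\frac nr\,\psi'(N/r)\,\nabla N(\nabla N)^*,\qquad R_j=B_j-\nabla\tau_j(\nabla\tau_j)^*.$$
By Cauchy–Schwarz, $0\le R_j\le B_j$ and $n\nabla N(\nabla N)^*\le A_S$.

For a cluster, let $\omega_S$ be the point of $[\sqrt\kappa,1/\sqrt\kappa]$ nearest to $\tau$. For a free singleton let $\omega_S=1$. In both cases
$$\omega_SH_S\le KA_S.\tag{7}$$
Indeed, for a cluster we have $\tau_j\ge\sqrt\varepsilon\,\tau$, the matrix $H_S$ vanishes unless $\tau\ge r/2$, and its last term vanishes unless $\tau\le\sqrt\kappa$.

Let $\Omega=\sum\omega_SA_S$, summed over all blocks. Concavity of the logarithm, applied in an eigenbasis of $\Omega$, gives $\log\det\Omega\ge\sum(\operatorname{tr}A_S)\log\omega_S$. Also $\log\det(\Omega H)\le\operatorname{tr}(\Omega H)-d$, and
$$\operatorname{tr}(\Omega H)=\sum_S\omega_S\operatorname{tr}H_S+\sum_{S\ne S'}\Big(\frac{\omega_{S'}}{\omega_S}-1\Big)\operatorname{tr}(A_{S'}\,\omega_SH_S).$$
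We have $\omega'/\omega-1\le\chi(\omega)+\chi(\omega')$ and $\chi(1)=0$. For a cluster, $\kappa\chi(\omega)\le\min(1,\kappa\chi(\tau))\le2\Lambda(\tau)$. So (5) and (7) yield
$$\log\det H+\sum_jp_j\log t_j\le\sum_{\text{blocks}}E_S+K\sum_{\text{clusters}}\Lambda_S(\tau),\tag{8}$$
where
$$E_S=\omega_S\operatorname{tr}H_S+\sum_{j\in S}p_j\big(\log(t_j/\omega_S)-1\big).$$
For a free singleton, $E_{\{j\}}\le p_jF(t_j)$.

**One cluster.** We claim that
$$E_S\le C\varepsilon(\kappa+Q/\tau^2)+KV+K\Lambda(\tau).\tag{9}$$
First, since $\operatorname{av}t_j\le\tau$,
$$\sum_{j\in S}p_j\log(t_j/\tau)\le\sum_{j\in S}(p_j-\bar p)(t_j/\tau-1)\le C\sqrt{\kappa V}.$$
If $\tau\le\sqrt\kappa$, this and (7) give $E_S\le K$. Since then $\Lambda(\tau)\ge\log(3/2)$, the claim holds.

If $\tau>\sqrt\kappa$, then $N>r$, $\omega\le\tau$ and $\log(\tau/\omega)\le\Lambda(\tau)$. It remains to bound
$$\tau\operatorname{tr}H_S-\operatorname{tr}A_S=\sum_j\Big(\frac\tau{\tau_j}-1\Big)\operatorname{tr}B_j+\sum_j\frac\tau{\tau_j}\operatorname{tr}R_j.$$
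We have $\operatorname{tr}B_j=\bar p+(1-\varepsilon)(p_j-\bar p)$ and $|\tau_j-\tau|\le|t_j-\tau|$. Moreover,
$$\operatorname{av}\Big(\frac\tau{\tau_j}-1\Big)=1-\frac N\tau+\operatorname{av}\frac{(\tau-\tau_j)^2}{\tau\tau_j}\le KV.$$
So the first sum is at most $K(V+\sqrt{\kappa V})$.

In the second sum, at most $4nV$ indices have $t_j<\tau/2$, and together they contribute at most $KV$. The others have $\tau_j\ge\tau/2$. For them, take $\mu=\langle u,x_j\rangle/\xi_j$ in the identity $\langle R_ju,u\rangle=\min_\mu\langle B_j(u-\mu\xi),u-\mu\xi\rangle$. This gives
$$\operatorname{tr}R_j\le\varepsilon\operatorname{av}_i\big|x_i-\overline{(\xi_i/\xi_j)}\,x_j\big|^2\le2\varepsilon\operatorname{av}_i\Big(|x_i-x_j|^2+\frac{4p_j|\xi_i-\xi_j|^2}{\tau^2}\Big).$$
By (5), these indices contribute at most $C\varepsilon(\kappa+Q/\tau^2)$. The term $K\sqrt{\kappa V}$ is at most $\varepsilon\kappa+KV$ after enlarging $K$, so (9) follows.

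**From $\tau$ to the $t_j$.** At least half of the $j\in S$ satisfy $t_j\le\sqrt2\,\tau$. For these, $\min(1,Q/t_j^2)\ge Q/(2\tau^2)$, and $t_j\notin Z$ if $\tau<1/2$. Hence
$$\frac Q{\tau^2}\le4\operatorname{av}\min(1,Q/t_j^2),\qquad V\le2\tau V+4\operatorname{av}\big[\min(1,Q/t_j^2)\mathbf 1_{t_j\notin Z}\big].\tag{10}$$
We also have
$$\Lambda(\tau)\le C\big(\operatorname{av}\Lambda(t_j)+\tau V+\kappa\sqrt V\big),\tag{11}$$
as three cases show.

- If $\tau<1/2$, the indices just considered have $\chi(\tau)\le4\chi(t_j)$.
- If $\tau\ge1/2$ and $V\ge1/8$, then $\Lambda(\tau)\le2|\log\tau|\le C\tau V$.
- If $V<1/8$, at least half of the indices have $|t_j/\tau-1|\le\sqrt{2V}\le1/2$. For them, $\chi(\tau)\le4\chi(t_j)+C\sqrt V$.

Insert (9) and (11) in (8), bound $K\kappa\sqrt V$ by $\varepsilon\kappa+KV$, and apply (10). The right side of (8) is then at most $\mathcal E+K\mathcal G$. Adding (6) finishes the proof, because $\varepsilon n/2\ge K+1$ for large $m$. ∎

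## 4. Entropy and the extremal space

Substitute $\xi=\sqrt m\,y$, and write $y_j=\langle y,e_j\rangle$, so that $t_j=\sqrt{mp_j}\,|y_j|$. Consider the probability densities on $\mathbb C$
$$f_j(w)=\frac{m}{2\pi\gamma(m_j)}\,\frac{g(t)^{m_j}}t,\qquad t=\sqrt{mp_j}\,|w|.$$
Under $f_j$, the variable $t$ has the gamma density $m_jg(t)^{m_j}/\gamma(m_j)$, which concentrates at $1$ as $m_j\to\infty$. Proposition 3.3 gives
$$\mathcal I(h)\le\prod_j\gamma(m_j)^{p_j}\int e^{\mathcal E-\mathcal G}\prod_jf_j(y_j)^{p_j}\,dy.$$
For $m$ large in terms of $\varepsilon$, the last integrand is bounded and decays exponentially. Normalize it to a probability density $\nu$, and let $y$ be a random vector with that density. Then
$$\log \mathcal I(h)\le\sum_jp_j\log\gamma(m_j)+\mathbb E\mathcal E-\mathbb E\mathcal G-\delta,\qquad\delta=\mathbb E\log\frac{\nu(y)}{\prod_jf_j(y_j)^{p_j}}.\tag{12}$$

We now show that the deficit $\delta$ controls the errors. The entropy form of (2) and its behaviour along the heat flow come from Carlen, Lieb and Loss [6] and Carlen and Cordero-Erausquin [5]. The conditioning in the next lemma is an entropy version of Ball's convolution argument; see [3].

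Let $\zeta$ be a standard complex Gaussian vector, independent of $y$, and put $a=y+\sqrt s\,\zeta$ for $s>0$. Write $a_j=\langle a,e_j\rangle$ and $\zeta_j=\langle\zeta,e_j\rangle$. Let $\nu_s$ be the density of $a$, and set
$$G_s(w)=\frac{e^{-|w|^2/s}}{\pi s},\qquad f_{j,s}=f_j*G_s,\qquad f_j^a(w)=\frac{f_j(w)G_s(a_j-w)}{f_{j,s}(a_j)},$$
$$\delta(s)=\mathbb E\log\frac{\nu_s(a)}{\prod_jf_{j,s}(a_j)^{p_j}}.$$

**Lemma 4.1.** *We have $0\le\delta(s)\le\delta$. For bounded or nonnegative measurable $\Phi_j$,*
$$\sum_jp_j\mathbb E\Phi_j(y_j)\le\delta+\sum_jp_j\log\int e^{\Phi_j}f_j.\tag{13}$$
*If $\Phi_j(w,a)$ are bounded and measurable, and $\int e^{\Phi_j(w,a)}f_j^a(w)\,dw\le1$ for all $j$ and $a$, then*
$$\sum_jp_j\mathbb E\Phi_j(y_j,a)\le\delta.\tag{14}$$

*Proof.* Inequality (13) follows from Jensen's inequality and (2), applied to the functions $e^{\Phi_j}f_j$. The same argument shows that $\delta(s)\ge0$.

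The density of $\sqrt s\,\zeta$ at $u$ is $\prod_jG_s(\langle u,e_j\rangle)^{p_j}$. So the conditional density $\nu^a$ of $y$ given $a$ satisfies
$$\mathbb E\log\frac{\nu^a(y)}{\prod_jf_j^a(y_j)^{p_j}}=\delta-\delta(s).$$
Apply the argument for (13) to $\nu^a$ and the $f_j^a$, and average over $a$. The left side of (14) is then at most $\delta-\delta(s)$. Taking $\Phi_j=0$ gives $\delta(s)\le\delta$. ∎

Call $j$ *active* if it is regular and $|t_j-1|\le3\eta$. This event depends on $y$. Let $z_j=y_j/|y_j|$.

**Lemma 4.2.** *The absolute constant $\eta$ can be chosen so that, for large $m$,*
$$\sum_{i,j}p_ip_j\rho_{ij}\,\mathbb E\Big[(1-\rho_{ij})\mathbf 1_{j\text{ active}}+|z_ie_i-z_je_j|^2\,\mathbf 1_{i,j\text{ active}}\Big]\le C\delta.$$

*Proof.* Put $\sigma=\frac12\nabla\log\nu_s(a)$ and $\sigma_j=(\bar\partial\log f_{j,s})(a_j)$. The smoothed densities solve $\partial_s=\Delta/4$ and decay exponentially. Their logarithms have derivatives of polynomial growth. Integration by parts gives
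$$\frac d{ds}\mathbb E\log\nu_s(a)=-\mathbb E|\sigma|^2,\qquad\frac d{ds}\mathbb E\log f_{j,s}(a_j)=\mathbb E\big[|\sigma_j|^2-2\operatorname{Re}\big(\langle\sigma,e_j\rangle\bar\sigma_j\big)\big].$$
Thus $-\delta'(s)=\sum p_j\mathbb E|\langle\sigma,e_j\rangle-\sigma_j|^2$. By Lemma 4.1, every interval $[s_0,s_0+1]$ with $s_0>0$ contains an $s$ such that
$$\sum_jp_j\mathbb E|\langle\sigma,e_j\rangle-\sigma_j|^2\le\delta.\tag{15}$$

Condition on $y$, and project orthogonally in Gaussian $L^2$ onto the holomorphic homogeneous quadratic polynomials in $\zeta$. Since $\sigma_j$ depends only on $\zeta_j$, its projection is $\bar b_j\zeta_j^2$, where
$$\bar b_j=\tfrac12\mathbb E[\sigma_j\bar\zeta_j^2\mid y]=\frac s2\,\partial^2\bar\partial\,(G_s*\log f_{j,s})(y_j).$$
The function being differentiated is real and radial, so $b_j=\beta_jz_j$ with $\beta_j$ real.

For every vector $u$ and all scalars $\alpha_j$,
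$$\sum p_j|\langle u,e_j\rangle-\alpha_j|^2\ge\sum p_j|\alpha_j|^2-\Big|\sum p_j\alpha_je_j\Big|^2.$$
Apply this to the projections, using $\mathbb E\,\zeta_i^2\bar\zeta_j^2=2\langle e_j,e_i\rangle^2$ and $\sum_ip_i\rho_{ij}=1$. From (15) we obtain
$$\sum_{i,j}p_ip_j\rho_{ij}\,\mathbb E|b_ie_i-b_je_j|^2\le\delta.\tag{16}$$

We next arrange that $\beta_j\le-c$ whenever $j$ is active. First replace $f_j$ by the uniform measure on the unit circle. Then $\log f_{j,s}(w)=\text{const}-|w|^2/s+\mathcal L(w/s)$, where
$$\mathcal L(u)=\log\frac1{2\pi}\int_0^{2\pi}e^{2\operatorname{Re}(ue^{i\vartheta})}\,d\vartheta=|u|^2-\tfrac14|u|^4+O(|u|^6).$$
The third derivatives of $\mathcal L$ are bounded, being cumulants of bounded variables. So $\partial^2\bar\partial\mathcal L(u)=-\bar u+O(|u|^3)$ on all of $\mathbb C$. For $|y_j|=1$ and large $s$, this gives $\beta_j=-\frac12s^{-3}(1+O(s^{-1/2}))$. Fix an absolute $s_0$ such that this is negative on $[s_0,s_0+1]$.

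As $m\to\infty$ and $m_j/m\to1$, the measure $f_j$ converges weakly to the uniform measure on the circle. The functions $\log f_{j,s}(w)$ then converge locally uniformly and are uniformly $O(1+|w|^2)$, for $s\in[s_0,s_0+1]$. In the formula for $b_j$, let the derivatives fall on $G_s$. Dominated convergence and compactness give absolute $\eta,c>0$ such that, for large $m$ and all these $s$, $\beta_j\le-c$ whenever $j$ is active.

Finally, $|b_ie_i-b_je_j|^2$ is at least $\beta_j^2(1-\rho_{ij})$, and also at least $\beta_i\beta_j|z_ie_i-z_je_j|^2$. The lemma follows from (16). ∎

Put
$$\mathcal B=\delta+\mathbb E\mathcal G+D'+W+k\theta.$$

**Proposition 4.3.** *Let $L\ge1$. If $m$ is large in terms of $\varepsilon$ and $L$, then*
$$D+\sum_S\kappa_S+\mathbb EY_0\le C\mathcal B,\qquad\mathbb EY_1+\mathbb EY_2\le\frac CL\,\mathcal B.$$

*Proof.* **The terms $D$ and $\kappa_S$.** Consider the regular $j$ that are active with probability less than $1/2$. Apply (13) with $\Phi_j=\mathbf 1_{|t-1|>3\eta}$ for these indices and $\Phi_j=0$ for the rest. For large $m$ each logarithm in (13) is at most $1/4$, so these indices have total weight at most $4\delta$. They also have $D_j\le1$.

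Summed over the other regular $j$, Lemma 4.2 gives $\sum_jp_j\sum_ip_i\rho_{ij}(1-\rho_{ij})\le C\delta$. Finally, $\sum_jp_j\sum_{i\text{ irregular}}p_i\rho_{ij}\le D'$. Hence $D\le C\mathcal B$, and $\sum\kappa_S\le C\mathcal B$ by (4).

**The term $Y_0$.** Recall that $\tau V=\operatorname{av}(t_j-\tau)^2/\tau$. If $|\tau-1|>2\eta$, then $(t_j-\tau)^2/\tau\ge c$ whenever $t_j\in Z$. So the cluster contributes at most $C\tau V$ to $Y_0$.

If $|\tau-1|\le2\eta$, the proportion of inactive indices in $S$ is at most $C\tau V$. We have $|\xi_j-\tau z_j|=|t_j-\tau|$ and $|z_i-z_j|\le|z_ie_i-z_je_j|+|e_i-e_j|$. Also $\rho_{ij}\ge1/4$ within a cluster. By (5),
$$Q\le C\Big(\tau V+\kappa+\sum_{i,j\in S}p_ip_j\rho_{ij}|z_ie_i-z_je_j|^2\,\mathbf 1_{i,j\text{ active}}\Big).$$
Lemma 4.2 now gives $\mathbb EY_0\le C\mathcal B$.

**The term $Y_2$.** Apply (13) with $\Phi_j=L\Lambda_S(t)$ for $j\in S$, and $\Phi_j=LF(t)$ for free $j$. In the first case, convexity in $\kappa$ gives, for large $m$,
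$$\int(1+\kappa\chi)^Lf_j\le1+\kappa\int\big((1+\chi)^L-1\big)f_j\le1+\kappa.$$
In the second case, $\log\int e^{LF}f_j$ depends only on $L$ and $m_j$. It is bounded for $m_j\ge1$ and tends to $0$ as $m_j\to\infty$. A free index has $D_j>10^{-3}$, and $D_j\ge\frac12\log m$ if $m_j\le\sqrt m$. So this logarithm is at most $D_j$ for large $m$. Therefore
$$L\,\mathbb EY_2\le\delta+2\sum_S\kappa_S+D\le C\mathcal B.$$

**The term $Y_1$.** Regard each $Q$ as a Hermitian form in $y$. By (5),
$$\mathbb EQ(\zeta)=m\operatorname{av}_{i,j}|x_i-x_j|^2\le C\kappa.$$
Split $(0,\infty)\setminus Z$ into $Z_2=(0,2]\setminus Z$ and the intervals $Z_T=(T/2,T]$, $T=4,8,\dots$ On $Z_T$ we have $g\le e^{-cT}$. So for regular $j$,
$$\int_{t\in Z_T}(1+t^{-2})f_j\le Ce^{-cmT}.\tag{17}$$

Fix $T$ and take $s=T^2$. Let $\Phi_j=0$ for free $j$. For $j$ in a cluster, let
$$\Phi_j(w,a)=\mathbf 1_{|a_j|\le3T}\Big[LT\min\big(1,Q(a)/t^2\big)\mathbf 1_{t\in Z_T}-T^{-2}\min\big(1,Q(a)\big)\mathbf 1_{t\in Z}\Big].$$
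Suppose $|a_j|\le3T$. Then $e^{-|w-a_j|^2/T^2}\ge e^{-16}$ on $\{t\in Z\}$, a set of $f_j$-measure at least $1/2$. Consequently $f_j^a\le Cf_j$ and $\int_{t\in Z}f_j^a\ge c$. For $x\in[0,1]$ we have $e^{LTx}-1\le xe^{LT}$ and $e^{-x}-1\le-x/2$. With (17), this gives
$$\int e^{\Phi_j}f_j^a-1\le\min\big(1,Q(a)\big)\big[Ce^{LT-cmT}-cT^{-2}\big]\le0$$
for all $T$ at once, when $m$ is large in terms of $L$. So (14) applies.

Condition on $y$, and suppose $t_j\in Z_T$. The event $|\zeta_j|\le1$ has probability greater than $1/2$, is invariant under $\zeta\mapsto-\zeta$, and implies $|a_j|\le3T$. Moreover $\max_\pm Q(y\pm T\zeta)\ge Q(y)$. So with conditional probability at least $1/4$ we have both $|a_j|\le3T$ and $Q(a)\ge Q(y)$. On the other hand, for every $y$,
$$\mathbb E\big[\min(1,Q(a))\mid y\big]\le\min(1,Q(y))+CT^2\kappa.$$
Inequality (14) thus yields
$$\frac{LT}4\sum_S\sum_{j\in S}p_j\,\mathbb E\big[\min(1,Q/t_j^2)\mathbf 1_{t_j\in Z_T}\big]\le\delta+\mathbb EY_0+C\sum_S\kappa_S\le C\mathcal B.$$
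Dividing by $LT$ and summing over $T$ gives $\mathbb EY_1\le C\mathcal B/L$. ∎

*Proof of Theorem 1.1.* By (12), Lemma 3.2 and Proposition 4.3, there is an absolute $c_1\in(0,1]$ such that
$$\log\frac{\mathcal I(h)}{M(k,d)}\le-c_1(\mathcal B-k\theta)+C\Big(\varepsilon+\frac KL+\frac1m\Big)\mathcal B.$$
Choose first $\varepsilon$, then $L$, and then an integer $m_0$, so that for $m\ge m_0$ all the preceding estimates hold and the last term is at most $c_1\mathcal B/2$. These choices are absolute. The right side is then at most $k\theta-c(D+W)$. Since $D$ and $W$ do not depend on $\theta$, we may apply Lemma 2.1 and let $\theta\to0$:
$$|\check P(x_1,\dots,x_k)|\le e^{-c(D+W)}\,\mathbf c(k,\ell_1^d)\,\|P\|.\tag{18}$$
If some $x_j$ is zero there is nothing to prove. If the vectors span a proper subspace, apply (18) in that subspace. The resulting constant is strictly smaller, because $M(k,d)$ is strictly increasing in $d$. This proves the inequality.

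Suppose now that $\mathbf c(k,X)=\mathbf c(k,\ell_1^d)$. By compactness, this value is attained by some $P$ of norm one and some $x_1,\dots,x_k\in B_X$. These vectors must span $X$, and (18) forces $D=W=0$. So no index is free. By (3), each cluster has total weight one and, after our change of phases, consists of copies of a single vector. The tuple therefore consists of a basis $u_1,\dots,u_d$, repeated $k_1,\dots,k_d$ times with all $k_i\ge1$.

Cauchy's formula on the torus $\mathbb T^d$, with normalized Haar measure, gives
$$|\check P(x_1,\dots,x_k)|\le\frac{\gamma(k_1)\cdots\gamma(k_d)}{\gamma(k)}\int_{\mathbb T^d}\Big\|\sum_i\frac{k_i}k\,\lambda_iu_i\Big\|^k\,d\lambda.$$
The integrand is continuous and at most $1$, so it equals $1$ everywhere. A norming functional for $\sum k_i\lambda_iu_i$ must then take the value $\bar\lambda_i$ at each $u_i$. As $\lambda\in\mathbb T^d$ is arbitrary, $\|\sum\alpha_iu_i\|=\sum|\alpha_i|$ for all scalars $\alpha_i$. Thus $X$ is isometric to $\ell_1^d$. The converse is clear. ∎

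### 4.1. Consequences

Restricting a polynomial to the span of the given vectors, we see that in large degree the bound from Harris's inequality needs only a condition on their rank.

**Corollary 4.4.** *Let $X$ be any complex Banach space, and let $x_1,\dots,x_k\in B_X$ span a subspace of dimension at most $d$. If $k\ge m_0d$, then every continuous $k$-homogeneous polynomial $P$ on $X$ satisfies*
$$|\check P(x_1,\dots,x_k)|\le\frac{M(k,d)}{\gamma(k)}\,\|P\|.$$

Let $\|\cdot\|_{\mathcal P_N}$ denote the nuclear norm of polynomials. By [8, Theorem 4.1], for finite dimensional $X$ the best constant in $\|\varphi_1\cdots\varphi_k\|_{\mathcal P_N}\le C\|\varphi_1\|\cdots\|\varphi_k\|$, over all $\varphi_j\in X^*$, is $\mathbf c(k,X^*)$. Theorem 1.1 applied to $X^*$ gives the following.

**Corollary 4.5.** *If $X$ is a $d$-dimensional complex Banach space and $k\ge m_0d$, then*
$$\|\varphi_1\cdots\varphi_k\|_{\mathcal P_N}\le\frac{M(k,d)}{\gamma(k)}\,\|\varphi_1\|\cdots\|\varphi_k\|\qquad(\varphi_j\in X^*).$$
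*This constant is the best one for $X$ exactly when $X$ is isometric to $\ell_\infty^d$.*

## References

1. K. Ball, *Volumes of sections of cubes and related problems*, Lecture Notes in Math. 1376, Springer, 1989, 251–260.
2. F. Barthe, *On a reverse form of the Brascamp–Lieb inequality*, Invent. Math. 134 (1998), 335–361.
3. J. Bennett, A. Carbery, M. Christ and T. Tao, *The Brascamp–Lieb inequalities: finiteness, structure and extremals*, Geom. Funct. Anal. 17 (2008), 1343–1415.
4. B. Berndtsson and M. Andersson, *Henkin–Ramirez formulas with weight factors*, Ann. Inst. Fourier 32 (1982), 91–110.
5. E. Carlen and D. Cordero-Erausquin, *Subadditivity of the entropy and its relation to Brascamp–Lieb type inequalities*, Geom. Funct. Anal. 19 (2009), 373–405.
6. E. Carlen, E. Lieb and M. Loss, *A sharp analog of Young's inequality on $S^N$ and related entropy inequalities*, J. Geom. Anal. 14 (2004), 487–520.
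7. M. Chatzakou and Y. Sarantopoulos, *Estimates for polynomial norms on Banach spaces*, arXiv:2107.05993.
8. V. Dimant, D. Galicer and J. T. Rodríguez, *The polarization constant of finite dimensional complex spaces is one*, arXiv:1908.08107.
9. L. A. Harris, *Bounds on the derivatives of holomorphic functions of vectors*, Colloque d'Analyse (Rio de Janeiro, 1972), Hermann, 1975, 145–163.
10. Y. Lavi, *Vector packing and sharp bounds for matrices of bounded rank*, arXiv:2612.02539.
11. G. A. Muñoz-Fernández and D. L. Rodríguez-Vidanes, *Asymptotic behavior of complexified polynomials on real Banach spaces*, arXiv:2612.32284.
12. Y. Sarantopoulos, *Polynomials on certain Banach spaces*, Bull. Soc. Math. Grèce 28 (1987), 89–102.
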